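# Bin index decoding, one digit at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav proved that, for a random constant-composition code split into equal bins, optimal decoding of the bin index has the same error exponent as decoding the whole message. We prove this by a union bound. The message is determined by $O(n)$ "digits", and each digit is the bin index of a relabelled codebook with the same distribution. The argument covers all rates and uses no property of the channel or of the exponent function. A second short argument shows that the ratio of the two error probabilities tends to one whenever the number of bins tends to infinity.

## 1. The theorem and earlier proofs

### Setting

Let $W$ be a discrete memoryless channel with finite alphabets $\mathcal X,\mathcal Y$, and let $P$ be a distribution on $\mathcal X$. For each block length $n$, fix an $n$-type $P_n$, a number of bins $M\ge2$ and a bin size $K\ge1$. Put $N=MK$ and assume
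$$
P_n\to P,\qquad \tfrac1n\ln N\to R_1,\qquad \tfrac1n\ln K\to R_2,\qquad 0\le R_2\le R_1<\infty .
$$
As in [1], the case $R_2=R_1$ is included. It means that there are at least two, but subexponentially many, bins.

The codebook $C=(X_0,\dots,X_{N-1})$ consists of independent codewords, each uniform on the type class of $P_n$. The message $J$ is uniform on $\{0,\dots,N-1\}$ and independent of $C$. The receiver sees $C$ and the output $Y$ produced by the input $X_J$. Message $i$ lies in bin $b(i)=\lfloor i/K\rfloor$.

We consider three error probabilities, all averaged over the codebook. Ties may be broken arbitrarily.

- $\varepsilon_{\rm ML}$ is the error probability of the maximum likelihood (ML) estimate of $J$, namely $\hat J=\arg\max_i W^n(Y|X_i)$.
- $\hat\varepsilon$ is the error probability of $b(\hat J)$ as an estimate of $b(J)$.
- $\varepsilon^*$ is the error probability of the optimal bin decoder, $\arg\max_w\sum_{i:\,b(i)=w}W^n(Y|X_i)$, as an estimate of $b(J)$.

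The first and third decoders maximize posterior probability. Hence $\varepsilon_{\rm ML}$ and $\varepsilon^*$ are the least possible error probabilities for estimating $J$ and $b(J)$, respectively.

For a distribution $Q$ on $\mathcal X\times\mathcal Y$, let $I(Q)$ be its mutual information and let $D(Q)=D(Q_{Y|X}\|W|Q_X)$. The random coding exponent is
$$
E_r(R)=\min_{Q:\,Q_X=P}\big\{D(Q)+[I(Q)-R]_+\big\}.
$$

**Theorem 1** (Merhav [1, Theorem 1]). *For all $0\le R_2\le R_1$,*
$$
\lim_{n\to\infty}-\tfrac1n\ln\varepsilon^*=\lim_{n\to\infty}-\tfrac1n\ln\hat\varepsilon=E_r(R_1).
$$

### Earlier work

The corresponding statement without bins is classical:
$$
\lim_{n\to\infty}-\tfrac1n\ln\varepsilon_{\rm ML}=E_r(R_1). \tag{1}
$$
See Csiszár and Körner [4] for achievability and D'yachkov [5] for tightness on this ensemble. The content of Theorem 1 is that asking only for the bin does not improve the exponent.

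Merhav [1] proves this by analyzing the sums of likelihoods in the correct bin and in a competing bin. He derives upper and lower tail estimates for type class enumerators, discretizes the score of the correct bin, and simplifies the resulting nested optimization. Averbuch and Merhav [2] develop this approach further for superposition codes.

The simplest earlier argument that I know is due to Tamir and Merhav [3, Appendix A]. They compare ML decoding with a decoder that first finds the bin and then decodes within it. With the codebook size displayed, this comparison gives
$$
\varepsilon_{\rm ML}(N)\le\varepsilon^*+\varepsilon_{\rm ML}(K). \tag{2}
$$
To deduce Theorem 1, one uses the classical exponent at both rates and shows that $E_r(R_2)>E_r(R_1)$, so that the last term is negligible. This strict inequality fails when $R_2=R_1$. It also fails when $R_2\ge I(P\times W)$, where both exponents vanish. Comparing exponents in (2) therefore proves only part of Theorem 1.

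### What is new

The main contribution is a proof of Theorem 1 through the inequality
$$
\varepsilon_{\rm ML}\le\lceil\log_MN\rceil\,\varepsilon^*,
$$
which follows from a relabelling and a union bound (Section 2). Unlike [1], the proof never examines a sum of likelihoods. Unlike (2), the inequality has no additive term. It therefore needs no second code size, no strict monotonicity of $E_r$ and no separate treatment of any range of rates.

Section 3 gives a full proof of the classical fact (1), so that only elementary type counting is quoted. No novelty is claimed for that section.

Section 4 is not needed for Theorem 1. It proves the sharper bound $\varepsilon^*\ge(1-M^{-1/2})\,\varepsilon_{\rm ML}$, which to my knowledge is also new.

## 2. The proof

The idea is clearest when $N=M^d$. The message then has $d$ digits in base $M$, and the bin index is the leading digit. By symmetry of the random code, every other digit can be decoded just as reliably. So the whole message can be decoded with error probability at most $d\varepsilon^*$. A small change to the digits handles general $N$.

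**Lemma 2.** *With $d=\lceil\log_MN\rceil$,*
$$
\varepsilon^*\le\hat\varepsilon\le\varepsilon_{\rm ML}\le d\,\varepsilon^*.
$$

*Proof.* The first inequality is the optimality of $\varepsilon^*$. The second holds because $\hat J=J$ implies $b(\hat J)=b(J)$. We prove the third.

*Relabelling.* Call a map $f:\{0,\dots,N-1\}\to\{0,\dots,M-1\}$ *balanced* if it takes each value exactly $K$ times. Such a map equals $b\circ\pi$ for some permutation $\pi$ of the messages. Form $C'$ by moving each codeword $X_i$ to position $\pi(i)$. Since the codewords are i.i.d., $(C',\pi(J),Y)$ has the same distribution as $(C,J,Y)$. The optimal bin decoder applied to $(C',Y)$ therefore estimates $f(J)$ with error probability $\varepsilon^*$.

*Digits.* Write each message in base $M$ as $i=\sum_{t=0}^{d-1}i_tM^t$, and set
$$
f_0(i)=i_0,\qquad f_t(i)=(i_0+i_t)\bmod M\quad(1\le t<d).
$$
On each of the $K$ blocks $\{kM,\dots,kM+M-1\}$, the digit $i_0$ takes every value once and the other digits are constant. Hence every $f_t$ is balanced. The values $f_0(i),\dots,f_{d-1}(i)$ determine all the digits of $i$.

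Now estimate each $f_t(J)$ as above. With probability at least $1-d\varepsilon^*$, all $d$ estimates are correct and we recover $J$. ML decoding does at least as well. ∎

**Proof of Theorem 1.** Since $M\ge2$, we have $d\le\lceil\log_2N\rceil=O(n)$. By Lemma 2, both $\varepsilon^*$ and $\hat\varepsilon$ lie between $\varepsilon_{\rm ML}/d$ and $\varepsilon_{\rm ML}$. By (1), both limits exist and equal $E_r(R_1)$. ∎

## 3. The classical exponent

We now prove (1) by the standard method of types. Bins play no role here.

Let $\mathcal Q$ be the compact set of joint distributions that vanish wherever $W(y|x)=0$. The functions $D$ and $I$ are continuous on $\mathcal Q$, and $D$ is infinite outside it. Let $\mathcal Q_n$ be the set of joint $n$-types in $\mathcal Q$ with input marginal $P_n$. Write $Q_i$ for the joint type of $(X_i,Y)$, so that $Q_J\in\mathcal Q_n$ almost surely.

Put $L=(n+1)^{|\mathcal X||\mathcal Y|}$. We use three counting estimates [4, Chapter 2].

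- **(T1)** There are at most $L$ joint $n$-types.
- **(T2)** For $Q\in\mathcal Q_n$, we have $L^{-1}e^{-nD(Q)}\le\Pr\{Q_J=Q\}\le e^{-nD(Q)}$.
- **(T3)** Fix $y\in\mathcal Y^n$ and a joint $n$-type $Q$ whose marginals are $P_n$ and the type of $y$. A uniformly random word of type $P_n$ has joint type $Q$ with $y$ with probability between $L^{-1}e^{-nI(Q)}$ and $Le^{-nI(Q)}$.

Given $(J,X_J,Y)$, the other $N-1$ codewords remain independent and uniform on the type class. Define
$$
A=\mathbb E\min\{1,(N-1)e^{-nI(Q_J)}\}.
$$

*Upper bound.* The decoder that maximizes $I(Q_i)$ errs only if $I(Q_i)\ge I(Q_J)$ for some $i\ne J$. Given $(J,X_J,Y)$, this has probability at most $L^2e^{-nI(Q_J)}$ for each such $i$, by (T1) and (T3). The union bound, truncated at one, and the optimality of ML decoding give
$$
\varepsilon_{\rm ML}\le L^2A.
$$

*Lower bound.* Let $S=\{i:Q_i=Q_J\}$. All codewords indexed by $S$ have the same likelihood. So, given $(C,Y,Q_J)$, the message is uniform on $S$. It follows that $\varepsilon_{\rm ML}\ge\frac12\Pr\{|S|\ge2\}$.

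Given $(J,X_J,Y)$, each $i\ne J$ belongs to $S$ independently, with a probability $p\ge L^{-1}e^{-nI(Q_J)}$ by (T3). Since
$$
1-(1-p)^{N-1}\ge1-e^{-(N-1)p}\ge\tfrac12\min\{1,(N-1)p\},
$$
we obtain
$$
\varepsilon_{\rm ML}\ge A/(4L).
$$

*The limit.* Put $F(Q)=D(Q)+[I(Q)-R_1]_+$. The factor $L$ is polynomial in $n$, and $\frac1n\ln(N-1)\to R_1$ because $N\ge2$. The two bounds, together with (T1) and (T2), therefore give
$$
-\tfrac1n\ln\varepsilon_{\rm ML}=-\tfrac1n\ln A+o(1)=\min_{\mathcal Q_n}F+o(1).
$$
Every limit point of the minimizing types lies in $\mathcal Q$ and has input marginal $P$. By compactness and continuity, $\liminf_n\min_{\mathcal Q_n}F\ge E_r(R_1)$.

Conversely, let $P\times V\in\mathcal Q$ attain $E_r(R_1)$, taking $V(\cdot|x)=W(\cdot|x)$ when $P(x)=0$. Replace each number $nP_n(x)V(y|x)$ by its floor or its ceiling, preserving the integer row sums $nP_n(x)$. Zeros remain zero, so dividing by $n$ gives types in $\mathcal Q_n$ that converge to $P\times V$. Hence $\limsup_n\min_{\mathcal Q_n}F\le E_r(R_1)$. This proves (1). ∎

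## 4. A sharper comparison

The proof of Theorem 1 is complete. The same relabelling also gives a conclusion finer than equality of exponents.

**Theorem 3.** *At every block length,*
$$
(1-M^{-1/2})\,\varepsilon_{\rm ML}\le\varepsilon^*\le\hat\varepsilon\le\varepsilon_{\rm ML}.
$$
*In particular, $\varepsilon^*/\varepsilon_{\rm ML}\to1$ and $\varepsilon^*/\hat\varepsilon\to1$ whenever $M\to\infty$, and hence whenever $R_2<R_1$.*

*Proof.* Only the first inequality needs proof. Let the bins be defined by a uniformly random balanced map $f$, independent of $(C,J,Y)$ and known to the receiver. By the relabelling step of Lemma 2, this does not change $\varepsilon^*$. Any two distinct messages now share a bin with probability $(K-1)/(N-1)\le1/M$.

Fix $(C,Y)$, and let $p$ be the posterior distribution of $J$. Let $B_f$ be a bin of largest posterior mass, and put
$$
u=1-\max_ip(i),\qquad v_f=1-p(B_f).
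$$
These are the conditional error probabilities of ML decoding and of optimal bin decoding, and $0\le v_f\le u$. It suffices to prove $\mathbb E_fv_f\ge(1-M^{-1/2})u$ and then average over $(C,Y)$. We may assume $u>0$.

Independently of $f$, draw a message $U$ from $p$. Then draw $U'$ from $p$ conditioned to differ from $U$. Given $f$, the first draw misses $B_f$ with probability $v_f\le v_f/u$. Given $f$ and $U$, the second misses $B_f$ with probability at most $v_f/(1-p(U))\le v_f/u$. So both land in $B_f$ with probability at least $(1-v_f/u)^2$. Since $U\ne U'$, Jensen's inequality gives
$$
\Big(1-\frac{\mathbb E_fv_f}{u}\Big)^2\le\mathbb E_f\Big[\Big(1-\frac{v_f}{u}\Big)^2\Big]\le\Pr\{f(U)=f(U')\}\le\frac1M .
$$
Taking square roots finishes the proof. ∎

## 5. Scope and credit

Lemma 2 and Theorem 3 use only that the distribution of the codebook is invariant under permutations of the codewords. They therefore hold for any such ensemble and for any channel given by transition probabilities or densities, including channels with memory. The superposition ensemble treated as an extension in [1, Section 6] lacks this invariance in general, and I make no claim about it.

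The union bound in Lemma 2 is the familiar bound of block error probability by the sum of symbol error probabilities. The observation added here is that, for a random code, each symbol can be made into a bin index. An informal appeal to symmetry already appears in the introduction of [1], which notes that a single wrong codeword usually lies in a wrong bin. The proof of Theorem 3 is in the spirit of Cover and Hart's comparison of the Bayes error with two posterior draws [6], combined with the collision property of universal hashing [7].
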